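\documentclass{amsart}
\usepackage{amssymb}

\title[Gradings and Hopf actions on direct limits]{Classification of gradings and Hopf actions on direct limits of separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pend}{end}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\smod}{\underline{\mathrm{mod}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb{F}}
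\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}

\begin{document}
\begin{abstract}
Elliott's theorem classifies direct limits of finite-dimensional semisimple algebras by ordered $K$-theory. Its known versions for gradings and actions assume that the symmetry preserves the semisimple terms of the limit and has semisimple representation theory. We remove both assumptions. Over any field, we classify all actions of finite-dimensional Hopf algebras, and all gradings by arbitrary groups, on unital countable direct limits of separable algebras. The invariant combines ordered $K$-theory with stable module categories. For gradings the stable part vanishes. For a $p$-group in characteristic $p$ we obtain an algebraic analogue of the dynamical Kirchberg--Phillips theorem: actions on $\M_{p^\infty}$ with the tracial Rokhlin property are classified by the stable part alone. We also show that every finite-dimensional algebra is encoded in such an action, and that $K$-theory does not classify them.
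\end{abstract}
\maketitle

\section{Introduction}

By the work of Bratteli \cite{Bra} and Elliott \cite{E}, the direct limit of a sequence of finite-dimensional semisimple algebras over an algebraically closed field is determined by its ordered $K_0$ group with order-unit. The same invariant classifies the AF $C^\ast$-algebras, which are the completions of such limits.

Equivariant versions of this result are known in both settings. Handelman and Rossmann \cite{HR} classified locally representable actions of compact groups on AF algebras. Wang \cite{Wang} treated all inductive limit actions of compact groups, and Chen, Hern\'andez Palomares and Jones \cite{CHJ} those of unitary fusion categories, using families of $K_0$ groups. On the algebraic side, Hazrat \cite[Ch.~5]{Haz} and Va\v{s} \cite[Theorem A.3]{Vas} proved that $K_0^{\mathrm{gr}}$ classifies limits of graded matricial algebras over a fixed graded-division ring. Kochetov and Yasumura \cite{KY}, whose paper is our starting point, let the graded-division algebra vary. They classified limits of matrix algebras over an algebraically closed field graded by a finite abelian group, and showed that $K_0^{\mathrm{gr}}$ alone does not distinguish them.

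These results share two restrictions. First, they concern \emph{limits of} gradings or actions on semisimple algebras, whereas one would like to classify \emph{all} gradings or actions on a given limit. For $C^\ast$-algebras the two problems differ, as Blackadar \cite{Bla} showed. Second, the symmetry has semisimple representation theory. This excludes automorphisms of order $p$ and nilpotent derivations in characteristic $p$, as well as the pointed Hopf algebras whose actions on matrix algebras are studied in \cite{BM}.

Our main result, Theorem~\ref{main}, removes both restrictions. It gives an isomorphism criterion for arbitrary actions of a finite-dimensional Hopf algebra, and arbitrary group gradings, on unital countable-dimensional direct limits of separable algebras over any field. The invariant has two parts: a family of ordered groups modelled on \cite{CHJ}, and a family of stable module categories. An isomorphism of the ordered groups lifts to the algebras if and only if it is compatible with a stable equivalence given by a bimodule. In this respect the theorem resembles Linckelmann's criterion \cite{Lin} for a stable equivalence of finite-dimensional self-injective algebras to be a Morita equivalence.

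Either part of the invariant can be decisive. For gradings the stable categories vanish, so $K$-theory classifies all of them (Corollary~\ref{gradings}). For actions of a $p$-group on $\M_{p^\infty}$ in characteristic $p$ with the tracial Rokhlin property, a single stable category with a distinguished object suffices (Theorem~\ref{KP}). Here stable equivalence plays the role that equivariant $KK$-equivalence has in the dynamical Kirchberg--Phillips theorem of Gabe and Szab\'o \cite{GS}. We do not determine the full range of the invariant, but Theorem~\ref{realization} encodes every finite-dimensional algebra in such an action. This gives algebraic counterparts of Blackadar's symmetry, and it shows that the stable part cannot be omitted (Example~\ref{notK}).

The difficulty in the proof is that the invariant finite-dimensional subalgebras need not be semisimple. We describe their embeddings by bimodules over auxiliary finite-dimensional algebras, transport these bimodules modulo the radical, and lift them back. The obstructions to lifting lie in the stable category.

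\section{Preliminaries}
Let $\FF$ be a field, and let $H$ be a Hopf algebra over $\FF$ that is either finite-dimensional or the group algebra $\FF G$ of an arbitrary group. In both cases the antipode $s$ is bijective and $H$ is a projective generator of the category of right $H$-comodules. Algebras, subalgebras and homomorphisms are unital.

\subsection{Comodule algebras and their bimodules}
An \emph{$H$-algebra} is a right $H$-comodule algebra. For $H=\FF G$ this is a $G$-graded algebra, and for $\dim H<\infty$ it is an algebra with an action of $H^\ast$. Ideals and subalgebras that are subcomodules are called \emph{$H$-ideals} and \emph{$H$-subalgebras}.

An algebra $\A$ is \emph{locally separable} if each finite subset lies in a finite-dimensional separable subalgebra. Such an algebra is von Neumann regular, so its modules are flat and its finitely presented modules are projective. If it is also an $H$-algebra, then it is the directed union of its finite-dimensional $H$-subalgebras, because comodules are locally finite.

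Modules and bimodules over $H$-algebras will carry a compatible $H$-comodule structure, and morphisms will preserve it, unless we call them \emph{plain}. Thus $\Hom$ and $\Ext$ refer to the equivariant category, while $\hom$ and $\pend$ denote spaces of plain homomorphisms and endomorphisms.

Let $\E$ and $\A$ be $H$-algebras. The forgetful functor on $(\E,\A)$-bimodules has a right adjoint $N\mapsto N\otimes H$, with coaction $\id\otimes\Delta$ and action
\[
b(n\otimes h)a=b_{(0)}na_{(0)}\otimes b_{(1)}ha_{(1)}.
\]
Direct summands of bimodules $N\otimes H$ will be called \emph{coinduced}. By adjunction, a morphism into a coinduced bimodule extends along any embedding that has a plain splitting. For a right $\A$-module $Z$, there is an isomorphism of bimodules
\begin{equation}\label{coind}
\E\otimes H\otimes Z\to(\E\otimes Z)\otimes H,\qquad b\otimes h\otimes z\mapsto b_{(0)}\otimes z_{(0)}\otimes b_{(1)}hz_{(1)}.
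\end{equation}
Its inverse sends $b\otimes z\otimes h$ to $b_{(0)}\otimes s(b_{(1)})hs^{-1}(z_{(1)})\otimes z_{(0)}$. Since $\E\otimes H\otimes\A$ is a projective generator, projective bimodules are coinduced and plain projective. Also, $N\otimes H$ is projective whenever $N$ is plain projective.

An $H$-algebra is \emph{$H$-semisimple} if it is finite-dimensional and has no nonzero nilpotent $H$-ideals. For $H=\FF G$, the next fact follows from the graded Wedderburn Theorem. For $\dim H<\infty$, its first assertion is part of the main theorem of \cite{CSZ}, and the second then follows from \cite[Theorem 4.2]{Sk}.

\begin{lemma}\label{skryabin}
An $H$-semisimple algebra is a finite direct product of $H$-simple algebras, and all its left and right modules are plain projective.
\end{lemma}

For a finite-dimensional $H$-algebra $\E$, we write $J$ for its largest nilpotent $H$-ideal. Then $\bar\E=\E/J$ is $H$-semisimple. A bar will also denote the \emph{reduction} $\bar X=X/JX$ of a left $\E$-module, or of a morphism.

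\subsection{Stable categories}
From now on, $\E$ is finite-dimensional and $\A$ is locally separable. An $(\E,\A)$-bimodule is \emph{finite} if it is finitely generated projective as a plain bimodule.

Each finite $X$ has a \emph{complete resolution}: a complex $T=(T_n)_{n\in\mathbb{Z}}$ of finite projective bimodules that is contractible as a complex of plain bimodules, with $X=\operatorname{im}(T_0\to T_{-1})$. Indeed, if $\dim H<\infty$, then $X$ is a quotient of some $(\E\otimes H\otimes\A)^m$, and the coaction $X\to X\otimes H$ is a plain split embedding into a finite projective bimodule. The kernel and cokernel of these two maps are finite, so we can iterate. If $H=\FF G$, then the degree-preserving part of a plain splitting is again a splitting, so $X$ itself is projective.

For any bimodule $Z$, put $\tExt^n(X,Z)=H^n\Hom(T,Z)$. These Tate groups have the following standard properties (cf.~\cite{Buch}), which follow directly from the preceding subsection.
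\begin{itemize}
\item They equal $\Ext^n(X,Z)$ for $n\ge1$. For $n=0$ we get $\sHom(X,Z)$, the quotient of $\Hom(X,Z)$ by the morphisms that factor through a projective bimodule or, equivalently, through a coinduced one.
\item They vanish for coinduced $Z$, and there are long exact sequences in $Z$.
\item We have $\tExt^n(X,-)=\sHom(X_n,-)$, where $X_n=\operatorname{im}(T_n\to T_{n-1})$ is finite.
\item If $JZ=0$, then $\tExt^n(X,Z)=\tExt^n(\bar X,Z)$, the latter taken over $\bar\E$. This holds because $\bar T$ is a complete resolution of $\bar X$.
\end{itemize}

The finite bimodules with the spaces $\sHom$ form the \emph{stable category}. A morphism $f$ of arbitrary bimodules is a \emph{weak equivalence} if $\sHom(X,f)$ is bijective for all finite $X$. It then induces bijections on all Tate groups. Hence, if the outer maps in a morphism of short exact sequences are weak equivalences, so is the middle one. A weak equivalence over $\bar\E$ remains one over $\E$. Between finite bimodules, weak equivalences are the same as stable isomorphisms.

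\begin{lemma}\label{coeff}
Let $\Sa_1$ and $\Sa$ be $H$-semisimple, and let $L$ be a finite-dimensional $(\Sa_1,\Sa)$-bimodule. Then the functor $L\otimes_\Sa-$ on $(\Sa,\A)$-bimodules is exact and preserves finite bimodules and weak equivalences.
\end{lemma}
\begin{proof}
By Lemma~\ref{skryabin}, $L$ is plain projective on each side, which gives the first two claims. It also follows that $L\otimes_\Sa-$ has the left adjoint $L^\vee\otimes_{\Sa_1}-$, where $L^\vee=\hom_\Sa(L,\Sa)\subseteq\Sa\otimes L^\ast$. This adjoint preserves finite bimodules and plain contractible complexes. It preserves projectives because its right adjoint is exact. So it preserves complete resolutions, and $\sHom(X,L\otimes_\Sa Z)\cong\sHom(L^\vee\otimes_{\Sa_1}X,Z)$ naturally in $Z$.
\end{proof}

\begin{lemma}\label{unique}
Let $X$, $Y$ and $W$ be finite $(\E,\A)$-bimodules.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
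\item The algebra $\End(X)$ is locally finite-dimensional. If $X\oplus W\cong Y\oplus W$, then $X\cong Y$.
\item If $X$ and $Y$ are stably isomorphic, then $X\oplus P\cong Y\oplus Q$ for some finite projective $P$ and $Q$.
\item If $X$ and $Y$ are stably isomorphic and $\bar X\cong\bar Y$, then $X\cong Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The algebra $\End(X)$ lies in $\pend_\A(X)$, which is a corner of some $\M_m(\A)$. The given isomorphism, its inverse and the three projections therefore lie in a finite-dimensional subalgebra of $\End(X\oplus Y\oplus W)$. Apply the Krull--Schmidt Theorem to projective modules over that subalgebra.

(ii) Let $u\colon X\to Y$ be a weak equivalence, and let $j\colon X\to Q$ be a plain split embedding into a finite projective bimodule. The cokernel $P$ of $(u,j)\colon X\to Y\oplus Q$ is finite. The long exact sequence gives $\sHom(P,P)=0$. Hence $P$ is projective and $Y\oplus Q\cong X\oplus P$.

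(iii) Reducing the isomorphism in (ii) and cancelling, we get $\bar P\cong\bar Q$. Since $P$ and $Q$ are projective and $J$ is nilpotent, $P\cong Q$. Now cancel again.
\end{proof}

\subsection{Ordered $K$-groups}
For an $H$-semisimple $\Sa$, let $K_\Sa(\A)^+$ be the monoid of isomorphism classes of finite $(\Sa,\A)$-bimodules under direct sum. By Lemma~\ref{unique}, it embeds in its group completion $K_\Sa(\A)$, which is thus an ordered group. Each bimodule $L$ as in Lemma~\ref{coeff} induces a positive homomorphism $K_\Sa(\A)\to K_{\Sa_1}(\A)$.

We write $K(\A)$ for this family of ordered groups and homomorphisms, together with the class $[\A]\in K_\FF(\A)$. An \emph{isomorphism} $\kappa\colon K(\A)\to K(\A')$ is a family of order isomorphisms that commutes with these homomorphisms and sends $[\A]$ to $[\A']$. The assignment $\Sa\mapsto K_\Sa(\A)$ turns products into direct sums and equivariant Morita equivalences into isomorphisms. So it is enough to use one $H$-simple algebra from each Morita class.

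A finite $(\Sa,\A)$-bimodule $X$ is the cokernel of a morphism $\Sa\otimes V_1\otimes\A\to\Sa\otimes V_0\otimes\A$, with finite-dimensional comodules $V_i$. This morphism is defined over every sufficiently large finite-dimensional $H$-subalgebra $\B\subseteq\A$. Hence
\begin{equation}\label{descent}
X\cong L\otimes_\B\A\quad\text{for a finite-dimensional $(\Sa,\B)$-bimodule $L$.}
\end{equation}

\subsection{Stable equivalences}
Let $\A$ and $\A'$ be locally separable $H$-algebras, and let $\Phi$ be any $(\A,\A')$-bimodule. We abbreviate $X\otimes_\A\Phi$ to $X\Phi$, and likewise for morphisms. This functor is exact, and by \eqref{coind} it takes projective bimodules to coinduced ones. A \emph{match} over an $H$-semisimple algebra $\Sa$ is a weak equivalence $f\colon X'\to X\Phi$, where $X$ is a finite $(\Sa,\A)$-bimodule and $X'$ is a finite $(\Sa,\A')$-bimodule.

\begin{definition}
The bimodule $\Phi$ is a \emph{stable equivalence} if the following hold over every $H$-semisimple $\Sa$.
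\begin{enumerate}
\item[(S1)] Each finite $(\Sa,\A)$-bimodule, and each finite $(\Sa,\A')$-bimodule, occurs in a match.
\item[(S2)] For each match $f\colon X'\to X\Phi$ and each finite $(\Sa,\A)$-bimodule $N$, the map $\sHom(X,N)\to\sHom(X',N\Phi)$, $u\mapsto(u\Phi)f$, is bijective.
\end{enumerate}
\end{definition}

In a match, $X'$ represents the functor $\sHom(-,X\Phi)$. So the definition says that $X\mapsto X'$ is a well-defined equivalence of stable categories. No finiteness is required of $\Phi$ itself. This follows Keller's quasi-functors of dg categories \cite{Kel}, with comodules in place of complexes as in Khovanov's hopfological algebra \cite{Kh}.

\begin{definition}
An isomorphism $\kappa\colon K(\A)\to K(\A')$ is \emph{compatible} with $\Phi$ if the following hold over every $H$-semisimple $\Sa$.
\begin{enumerate}
\item[(C1)] If $\kappa[X]=[X']$, then there is a match $X'\to X\Phi$.
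\item[(C2)] If $0\to X_1\to X_2\to X_3\to0$ and $0\to X'_1\to X'_2\to X'_3\to0$ are exact, and there are matches $X'_i\to X_i\Phi$ commuting with the arrows, then
\[
\kappa\bigl([X_1]-[X_2]+[X_3]\bigr)=[X'_1]-[X'_2]+[X'_3].
\]
\end{enumerate}
\end{definition}

\section{Bimodules over finite-dimensional algebras}

In this section we fix a stable equivalence $\Phi$ from $\A$ to $\A'$ and a compatible isomorphism $\kappa$. These data involve only $H$-semisimple algebras. The goal is to deduce a correspondence between bimodules over arbitrary finite-dimensional $H$-algebras (Proposition~\ref{transport}).

A \emph{match over $\E$} is a morphism $f\colon X'\to X\Phi$ of $(\E,\A')$-bimodules, with $X$ and $X'$ finite, such that $\bar f$ is a match over $\bar\E$. It is \emph{tight} if $\kappa[\bar X]=[\bar X']$.

\begin{lemma}\label{tight}
Let $f\colon X'\to X\Phi$ be a match over $\E$.
\begin{enumerate}
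\renewcommand{\labelenumi}{(\roman{enumi})}
\item The morphism $f$ is a weak equivalence.
\item Let $\E_1$ be a finite-dimensional $H$-algebra, and let $L$ be a finite-dimensional $(\E_1,\E)$-bimodule that is plain projective over $\E_1$. If $f$ is tight, then $L\otimes_\E f$ is a tight match over $\E_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bimodules $X$, $X'$ and $X\Phi$ are plain projective over $\E$. So, for a right $\E$-module $V$, the submodules $VJ^i$ induce filtrations of the tensor products of $V$ with these three bimodules. The maps induced by $V\otimes_\E f$ on the factors are
\[
(VJ^i/VJ^{i+1})\otimes_{\bar\E}\bar f.
\]
For $V=\E$ they are weak equivalences by Lemma~\ref{coeff}, which proves (i).

In (ii), the bimodules $L\otimes_\E X$ and $L\otimes_\E X'$ are finite, and the reduction of $L\otimes_\E f$ is $V\otimes_\E f$ with $V=\bar\E_1\otimes_{\E_1}L$. The maps on the factors are matches over $\bar\E_1$ by Lemma~\ref{coeff}. They are tight because $\kappa$ commutes with the maps induced by bimodules. An extension of two tight matches is a match, and it is tight by (C2).
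\end{proof}

\begin{lemma}\label{compare}
Let $f\colon X'\to X\Phi$ be a match over $\E$. Let $N$ be a finite $(\E,\A)$-bimodule or a finite $(\bar\E,\A)$-bimodule. Then applying $\Phi$ and pulling back along $f$ gives bijections
\[
\sHom(X,N)\to\sHom(X',N\Phi),\qquad \Ext^n(X,N)\to\Ext^n(X',N\Phi)\quad(n\ge1).
\]
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be complete resolutions of $X$ and $X'$. Then $f$ extends to a chain map $T'\to T\Phi$. In degrees $\ge0$ this holds because the $T'_n$ are projective and $T\Phi$ is exact. In degrees $<0$ it holds because the $T_n\Phi$ are coinduced and $T'$ is plain contractible. We obtain a chain map
\[
c_N\colon\Hom(T,N)\to\Hom(T',N\Phi),
\]
natural in $N$, which induces the stated maps on cohomology. Both sides are exact in $N$. We claim that $c_N$ is a quasi-isomorphism.

If $N$ is finite over $\bar\E$, then $c_N$ is the analogous chain map for $\bar f$, so $H^0(c_N)$ is bijective by (S2). If moreover $N$ is a projective $(\bar\E,\A)$-bimodule, then both complexes are acyclic. Dimension shifting along a complete resolution over $\bar\E$ therefore proves the claim for all $N$ finite over $\bar\E$. If $N$ is finite over $\E$, it has a finite filtration with factors $(J^i/J^{i+1})\otimes_{\bar\E}\bar N$. These are finite over $\bar\E$, and the claim follows.
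\end{proof}

The next lemma is the key step. Its proof uses the classical obstruction theory for deformations of modules \cite[IV.3.1]{Ill}.

\begin{lemma}\label{lift}
Let $g\colon Y'\to Y\Phi$ be a match over $\bar\E$. Suppose we are given either a finite $(\E,\A)$-bimodule $X$ with $\bar X=Y$, or a finite $(\E,\A')$-bimodule $X'$ with $\bar X'=Y'$. Then the other one can be chosen so that $g$ lifts to a match $X'\to X\Phi$.
\end{lemma}
\begin{proof}
We use induction on the nilpotency index of $J$, the case $J=0$ being trivial. Let $I$ be the last nonzero power of $J$, and put $\E_0=\E/I$. For $(\E_0,\A)$-bimodules $U$ and $Z$ there is an exact sequence
\begin{equation}\label{five}
0\to\Ext^1_{\E_0}(U,Z)\to\Ext^1_\E(U,Z)\overset{\mu}{\to}\Hom(I\otimes_\E U,Z)\overset{\partial}{\to}\Ext^2_{\E_0}(U,Z).
\end{equation}
The subscript indicates the algebra acting on the left. The map $\mu$ sends an extension to $i\otimes u\mapsto i\tilde u$, where $\tilde u$ is a preimage of $u$.

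To obtain \eqref{five}, choose an exact sequence $0\to W\to Q\to U\to0$ with $Q$ a projective $(\E,\A)$-bimodule. Then $IQ/IW\cong I\otimes_\E U$, so we have an exact sequence
\begin{equation}\label{obstr}
0\to I\otimes_\E U\to W/IW\to Q/IQ\to U\to0.
\end{equation}
The group $\Ext^1_\E(U,Z)$ is the cokernel of $\Hom(Q/IQ,Z)\to\Hom(W/IW,Z)$. So \eqref{five} follows on applying $\Hom(-,Z)$ to $0\to I\otimes_\E U\to W/IW\to W/IQ\to0$, and $\partial$ is the Yoneda product with the class of \eqref{obstr}. Any $Q$ that is merely plain projective over $\E$ gives the same class, by comparison with a projective one. Consequently \eqref{five} is natural in $U$ and $Z$, and the exact functor $\Phi$ maps it to the corresponding sequence for $(U\Phi,Z\Phi)$.

By induction, $g$ lifts to a match $f_0\colon X'_0\to X_0\Phi$ over $\E_0$ in which $X_0=X/IX$ or $X_0'=X'/IX'$, according to which bimodule is given. Put
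\[
N=I\otimes_\E X_0=I\otimes_{\bar\E}Y,\qquad N'=I\otimes_\E X'_0=I\otimes_{\bar\E}Y'.
\]
By Lemma~\ref{coeff}, these are finite over $\bar\E$, and $h=I\otimes g\colon N'\to N\Phi$ is a weak equivalence. Consider the sequences \eqref{five} for three pairs $(U,Z)$, with maps between them:
\[
(X_0,N)\longrightarrow(X'_0,N\Phi)\longleftarrow(X'_0,N').
\]
The first map applies $\Phi$ and pulls back along $f_0$. The second pushes out along $h$. Both are bijective on $\Ext^1_{\E_0}$ and $\Ext^2_{\E_0}$, the first by Lemma~\ref{compare} and the second because $h$ is a weak equivalence. On the $\Hom$ terms, they send $\id_N$ and $\id_{N'}$ to $h$.

Bijectivity on $\Ext^2_{\E_0}$ shows that the fibres $\mu^{-1}(\id_N)$, $\mu^{-1}(h)$ and $\mu^{-1}(\id_{N'})$ are all empty or all nonempty. The given bimodule defines an element of the first or the third. Bijectivity on $\Ext^1_{\E_0}$ now shows that our maps are bijections between the three fibres. Thus we have extensions
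\[
0\to N\to X\to X_0\to0,\qquad 0\to N'\to X'\to X'_0\to0,
\]
one of them the given one, with $\mu=\id$ and with the same image in $\Ext^1_\E(X'_0,N\Phi)$. The last condition means that some morphism $X'\to X\Phi$ induces $h$ and $f_0$.

It remains to check that $X$ is finite; the argument for $X'$ is the same. Put $\R=\E\otimes\A^{\mathrm{op}}$ and $\mathfrak a=I\otimes\A^{\mathrm{op}}$. Since $\mu=\id$, we have $X/\mathfrak aX=X_0$, and $\mathfrak a\otimes_\R X\to X$ is injective. Thus $\operatorname{Tor}_1^\R(\R/\mathfrak a,X)=0$. As $\mathfrak a$ is nilpotent, there is a plain surjection from a finitely generated projective $\R$-module onto $X$ that is bijective modulo $\mathfrak a$. Its kernel $W$ satisfies $W=\mathfrak aW$, so $W=0$.
\end{proof}

\begin{proposition}\label{bijection}
Tight matches define a bijection between the isomorphism classes of finite $(\E,\A)$-bimodules and those of finite $(\E,\A')$-bimodules.
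\end{proposition}
\begin{proof}
By (C1) and Lemma~\ref{lift}, every finite bimodule on either side occurs in a tight match. Let $f_i\colon X'_i\to X_i\Phi$, $i=1,2$, be tight matches. By Lemmas~\ref{tight}(i) and~\ref{compare}, the relation $f_ju'=(u\Phi)f_i$ defines bijections $\sHom(X_i,X_j)\to\sHom(X'_i,X'_j)$, $u\mapsto u'$. They preserve identities and composition. So $X_1$ and $X_2$ are stably isomorphic if and only if $X'_1$ and $X'_2$ are. By tightness, $\bar X_1\cong\bar X_2$ if and only if $\bar X'_1\cong\bar X'_2$. Now apply Lemma~\ref{unique}(iii).
\end{proof}

Let $\B$ be a finite-dimensional $H$-algebra. We denote by $V(\B,\A)$ the set of isomorphism classes of $(\B,\A)$-bimodules that are finitely generated projective as plain $\A$-modules. These need not be finite, but local separability reduces them to finite ones.

For a finite-dimensional left $\B$-module $M$ and any left $\B$-module $Y$, the space $\hom_\B(M,Y)$ is a comodule in such a way that the evaluation $M\otimes\hom_\B(M,Y)\to Y$ is colinear. In particular, $\E_M=\hom_\B(M,M)$ is an $H$-algebra acting on $M$ from the right. For an $(\E_M,\A)$-bimodule $X$ and a $(\B,\A)$-bimodule $Y$, we have the adjunction morphisms
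\begin{equation}\label{adj}
X\to\hom_\B(M,M\otimes_{\E_M}X),\qquad M\otimes_{\E_M}\hom_\B(M,Y)\to Y.
\end{equation}
They are bijective for $X=\E_M\otimes\A$ and $Y=M\otimes\A$, and hence for plain direct summands of powers of these.

\begin{lemma}\label{split}
For every $[Y]\in V(\B,\A)$, there are a finite-dimensional $\B$-module $M$ and a finite $(\E_M,\A)$-bimodule $X$ with $Y\cong M\otimes_{\E_M}X$.
\end{lemma}
\begin{proof}
As a plain bimodule, $Y=e\A^m$, where $e$ is an idempotent matrix and $\B$ acts through $e\M_m(\A)e$. Choose a separable subalgebra $\Ca\subseteq\A$ containing the entries of all matrices involved. Choose a finite-dimensional $\B$-submodule $M\subseteq Y$, stable under the coaction, that contains $e\Ca^m$. Let $\sum c_i\otimes c_i'$ be a separability idempotent of $\Ca$. Then
\[
Y=e\Ca^m\otimes_\Ca\A\to M\otimes\A,\qquad y\otimes a\mapsto\sum yc_i\otimes c_i'a,
\]
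is a plain bimodule section of the multiplication map. So $X=\hom_\B(M,Y)$ is a plain direct summand of $\E_M\otimes\A$, and the second map in \eqref{adj} is bijective.
\end{proof}

\begin{proposition}\label{transport}
There are bijections $\kappa_\B\colon V(\B,\A)\to V(\B,\A')$, for all finite-dimensional $H$-algebras $\B$, that commute with $L\otimes_\B-$ for all finite-dimensional $(\B_1,\B)$-bimodules $L$. They agree with $\kappa$ on finite bimodules over $H$-semisimple algebras.
\end{proposition}
\begin{proof}
Say that $Y$ \emph{corresponds} to $Y'$ if $Y\cong M\otimes_\E X$ and $Y'\cong M\otimes_\E X'$ for some $\E$, some finite-dimensional $(\B,\E)$-bimodule $M$, and some tight match $X'\to X\Phi$ over $\E$. This relation is preserved by $L\otimes_\B-$, and it extends $\kappa$ by (C1). By Lemma~\ref{split} and Proposition~\ref{bijection}, every class on either side corresponds to some class on the other.

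Suppose that $Y_i$ corresponds to $Y'_i$ through $\E_i$, $M_i$ and $f_i$, for $i=1,2$. Put $M=M_1\oplus M_2$ and $L_i=\hom_\B(M,M_i)$. Then $L_i$ is an $(\E_M,\E_i)$-bimodule, plain projective over $\E_M$, and $M\otimes_{\E_M}L_i\cong M_i$. By Lemma~\ref{tight}(ii), we may replace $f_i$ with $L_i\otimes_{\E_i}f_i$. So we may assume $M_1=M_2=M$ and $\E_1=\E_2=\E_M$. The first map in \eqref{adj} and Proposition~\ref{bijection} now give
\[
Y_1\cong Y_2\iff X_1\cong X_2\iff X'_1\cong X'_2\iff Y'_1\cong Y'_2.\qedhere
\]
\end{proof}

\section{Main results}

We can now prove the isomorphism criterion.

\begin{Thm}\label{main}
Let $H$ be a finite-dimensional Hopf algebra or a group algebra over any field. Let $\A$ and $\A'$ be $H$-algebras of at most countable dimension that are locally separable as plain algebras. An isomorphism $\kappa\colon K(\A)\to K(\A')$ is induced by an isomorphism of $H$-algebras $\A\to\A'$ if and only if it is compatible with a stable equivalence. In particular, $\A\cong\A'$ if and only if a compatible pair $(\kappa,\Phi)$ exists.
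\end{Thm}
\begin{proof}
For necessity, we may assume $\A=\A'$ and $\kappa=\id$, and take $\Phi=\A$. Only (C2) needs proof. If $H=\FF G$, both sequences split. If $\dim H<\infty$, put $Q_i=X'_i\otimes H$, and let $P_i$ be the cokernel of $X'_i\to X_i\oplus Q_i$. As in Lemma~\ref{unique}(ii), $P_i$ is projective and $[X_i]-[X'_i]=[P_i]-[Q_i]$. The $Q_i$ form a short exact sequence, and hence so do the $P_i$. Both sequences split, and (C2) follows.

For sufficiency, we use Elliott's intertwining argument. For a finite-dimensional $H$-algebra $\B$, let $[\B,\A]$ be the set of homomorphisms of $H$-algebras $\B\to\A$ modulo conjugation by coinvariant units of $\A$. Sending $\varphi$ to the bimodule ${}_\varphi\A$ identifies $[\B,\A]$ with the preimage of $[\A]$ under the restriction map $V(\B,\A)\to V(\FF,\A)$. Since $\kappa[\A]=[\A']$, Proposition~\ref{transport} gives bijections $\kappa_\B\colon[\B,\A]\to[\B,\A']$ that are natural in $\B$.

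Let $\iota\colon\B\to\A$ and $\iota'\colon\B'\to\A'$ denote inclusions of finite-dimensional $H$-subalgebras. Call $\varphi\colon\B\to\A'$ \emph{good} if $\kappa_\B[\iota]=[\varphi]$, and call $\psi\colon\B'\to\A$ good if $\kappa_{\B'}[\psi]=[\iota']$. Suppose $\varphi$ is good and $\varphi(\B)\subseteq\B'$, and choose a good $\psi$. By naturality,
\[
\kappa_\B[\psi\varphi]=[\iota'\varphi]=\kappa_\B[\iota].
\]
So, after conjugating $\psi$, we have $\psi\varphi=\iota$. The same holds with the two sides interchanged.

Alternating these steps, we obtain chains $\B_n$ and $\B'_n$ exhausting $\A$ and $\A'$, and good maps $\varphi_n\colon\B_n\to\B'_n$ and $\psi_n\colon\B'_n\to\B_{n+1}$, such that $\psi_n\varphi_n$ and $\varphi_{n+1}\psi_n$ are the inclusions. The $\varphi_n$ define an isomorphism $\theta\colon\A\to\A'$. Finally, write a finite bimodule as $X=L\otimes_{\B_n}\A$, using \eqref{descent}. Then $\kappa[X]=[L\otimes_{\B_n}{}_\theta\A']$ by Proposition~\ref{transport}, so $\theta$ induces $\kappa$.
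\end{proof}

\begin{corollary}\label{gradings}
The invariant $K(\A)$ classifies each of the following structures on locally separable algebras of at most countable dimension:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item gradings by an arbitrary group, over any field;
\item actions of a finite group whose order is invertible in $\FF$;
\item actions of a semisimple Hopf algebra in characteristic $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
If all finite bimodules are projective, then $\Phi=0$ is a stable equivalence compatible with every $\kappa$. We have seen that they are projective in case (i), and in case (ii) this follows by averaging. In case (iii), $s^2=\id$ by \cite{LR}, and the normalized trace $\lambda$ of the regular representation of $H$ is a two-sided integral. Then $x\otimes h\mapsto x_{(0)}\lambda(s(x_{(1)})h)$ is a morphism left inverse to the coaction $X\to X\otimes H$.
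\end{proof}

For gradings, it suffices to use the groups $K_\D(\A)$ for finite-dimensional graded-division algebras $\D$. If $G$ is abelian, then $K_\D(\A)=K_0^{\mathrm{gr}}(\D^{\mathrm{op}}\otimes\A)$. If $G$ is torsion-free and $\FF$ is algebraically closed, then only $\D=\FF$ occurs, so $K_0^{\mathrm{gr}}$ is a complete invariant of all $G$-gradings. We also note that gradings have no analogue of Blackadar's example.

\begin{proposition}
A graded locally separable algebra $\A$ is the directed union of its finite-dimensional graded-semisimple subalgebras.
\end{proposition}
\begin{proof}
Given a finite-dimensional graded subalgebra $\B$, choose finite-dimensional subalgebras $\B\subseteq\Ca\subseteq\E$ with $\Ca$ separable and $\E$ graded. The factors $J^i\A/J^{i+1}\A$ are finitely presented over $\A$, hence projective over $\A$, hence projective as plain $(\Ca,\A)$-bimodules. So the filtration $J^i\A$ splits as a filtration of plain $(\B,\A)$-bimodules. Taking degree-preserving parts, we get an isomorphism $\A\cong\bigoplus_iJ^i\A/J^{i+1}\A$ of graded $(\B,\A)$-bimodules. The action of $\bar\E$ on the right-hand side gives a graded homomorphism $\bar\E\to\pend_\A(\A)=\A$ whose image contains $\B$.
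\end{proof}

For the rest of the paper, $\FF$ is algebraically closed of characteristic $p>0$, $G\ne1$ is a finite $p$-group, and $H=(\FF G)^\ast$. Thus $H$-algebras are algebras with an action of $G$, and $H$-semisimple algebras are semisimple. We have $N\otimes H\cong\bigoplus_{g\in G}{}^gN$, where $G$ permutes the twists ${}^gN$. Finite $(\FF,\A)$-bimodules are the finitely presented modules over the skew group algebra $\A\ast G$, and we denote their stable category by $\smod(\A\ast G)$. We say that $\Phi$ \emph{induces an equivalence} $\smod(\A\ast G)\to\smod(\A'\ast G)$ if (S1) and (S2) hold for $\Sa=\FF$.

\begin{lemma}\label{one}
If $\Phi$ induces an equivalence $\smod(\A\ast G)\to\smod(\A'\ast G)$, then it is a stable equivalence.
\end{lemma}
\begin{proof}
Let $L$ be the direct sum of the simple plain $\Sa$-modules, one from each isomorphism class. It admits a compatible action of $G$, because $H^2(C,\FF^\times)=0$ for all $C\le G$. The bimodule $\Sa$ is the block-diagonal direct summand of $L\otimes L^\ast$. So each finite $(\Sa,\A)$-bimodule $X$ is a summand of $L\otimes U$, where $U=L^\ast\otimes_\Sa X$ is finite. The same holds over $\A'$.

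A match $U'\to U\Phi$ over $\FF$ gives a match $f\colon L\otimes U'\to(L\otimes U)\Phi$ over $\Sa$. It satisfies (S2), because $\sHom(L\otimes U,Z)\cong\sHom(U,\hom_\Sa(L,Z))$ and the functor $\hom_\Sa(L,-)$ preserves finiteness and commutes with $\Phi$. Hence $f$ identifies the stable endomorphism algebras of $L\otimes U$ and $L\otimes U'$.

Idempotents of these algebras lift to idempotent endomorphisms, by the local finiteness in Lemma~\ref{unique}(i). If two idempotents have corresponding stable classes, then the component of $f$ between their images is a match satisfying (S2). This proves (S1). It also proves (S2), since two matches with the same $X$ differ by a stable isomorphism.
\end{proof}

Let $\A$ be \emph{locally matrix}, that is, a directed union of full matrix algebras. Its finitely generated plain projective modules are classified by their rank $\rk$, normalized by $\rk\A=1$. The ranks form the positive cone of a subgroup $\Gamma\subseteq\mathbb{Q}$, which is the usual $K_0(\A)$. For $\M_{p^\infty}=\bigotimes_{i=1}^\infty\M_p(\FF)$, we have $\Gamma=\mathbb{Z}[1/p]$.

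Adapting a definition of Phillips \cite{Phi}, we say that an action on $\A$ has the \emph{tracial Rokhlin property} if the following holds. For each finite-dimensional subalgebra $\B$ and each $\delta>0$, there are orthogonal idempotents $e_g\in\A$, $g\in G$, that commute with $\B$ and satisfy
\[
h(e_g)=e_{hg},\qquad\rk\Bigl(\bigl(1-\textstyle\sum_ge_g\bigr)\A\Bigr)<\delta.
\]

\begin{Thm}\label{KP}
Let $\A$ and $\A'$ be countable-dimensional locally matrix algebras with the same group $\Gamma$, and assume $p\Gamma=\Gamma$. Let $G$ act on both with the tracial Rokhlin property. Then the actions are conjugate if and only if some $(\A,\A')$-bimodule induces an equivalence $\smod(\A\ast G)\to\smod(\A'\ast G)$ that takes $\A$ to $\A'$.
\end{Thm}
\begin{proof}
Necessity is clear. Conversely, the given bimodule $\Phi$ is a stable equivalence by Lemma~\ref{one}. We will construct a compatible $\kappa$.

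It suffices to consider an $H$-simple $\Sa$, which is a product of $r$ copies of $\M_n(\FF)$ permuted transitively by $G$. For a finite $X$, put $d(X)=\rk(\varepsilon X)$, where $\varepsilon$ is a primitive idempotent of $\Sa$. This does not depend on $\varepsilon$, since automorphisms preserve rank. The function $d$ is additive on short exact sequences, and it is positive on nonzero bimodules.

\emph{Step 1. Finite projective bimodules are classified by $d$, which takes all values in $\Gamma_{\ge0}$ on them.} Such a bimodule $P$ comes by extension of scalars from a projective module over $\R\ast G$, where $\R=\Sa\otimes\B^{\mathrm{op}}$ for a finite-dimensional invariant subalgebra $\B$. As in Green's Indecomposability Theorem, a primitive idempotent of $\R$ stays primitive in $\R\ast G$. Indeed, its corner in $(\R/\rad\R)\ast G$ is the group algebra of a subgroup of $G$, which is local. So projective $\R\ast G$-modules are induced from projective $\R$-modules, and $P\cong\bigoplus_g{}^gN$ for a plain projective $N$.

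Twisting the summands of $N$, we may assume $N=\Sa\varepsilon\otimes U$ for a plain projective $\A$-module $U$. Then $d(P)=(|G|/r)\rk U$. Since $|G|/r$ is a power of $p$, the claim follows.

\emph{Step 2. A finite bimodule is determined by its stable class and $d$. On each nonzero stable class, $d$ takes all values in $\Gamma_{>0}$.} The first assertion follows from Step 1 and Lemma~\ref{unique}(i),(ii). For the second, write $X=L\otimes_\B\A$ as in \eqref{descent}. Choose idempotents $e_g$ for $\B$ and $\delta$, and put $e=1-\sum e_g$. Then
\[
X=(L\otimes_\B e\A)\oplus\bigoplus_{g}L\otimes_\B e_g\A.
\]
The second summand is projective, and the first has $d\le\delta\dim L$. So $d$ takes arbitrarily small values on the stable class of $X$. Adding projective bimodules gives all positive values.

\emph{Step 3.} Let $\kappa[X]$ be the unique class $[X']$ that admits a match $X'\to X\Phi$ and has $d(X')=d(X)$. By Steps 1 and 2, this is an isomorphism of monoids, and $\kappa[\A]=[\A']$. Let $L$ be a finite-dimensional $(\Sa_1,\Sa)$-bimodule with $\Sa_1$ $H$-simple, and let $\varepsilon_1\in\Sa_1$ be a primitive idempotent. Then
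\[
d(L\otimes_\Sa X)=\frac{\dim\varepsilon_1L}{n}\,d(X).
\]
Together with Lemma~\ref{coeff}, this shows that $\kappa$ is an isomorphism $K(\A)\to K(\A')$. Condition (C1) holds by construction. In (C2), let $\kappa[X_i]=[X''_i]$. Then $X''_1\oplus X'_2\oplus X''_3$ and $X'_1\oplus X''_2\oplus X'_3$ have the same stable class and the same value of $d$, so they are isomorphic. Now apply Theorem~\ref{main}.
\end{proof}

This yields a modular counterpart of the absorption theorem in \cite{KY}. Recall that a finite-dimensional $\FF G$-module $V$ is \emph{endotrivial} if $V\otimes V^\ast$ is the direct sum of $\FF$ and a projective module.

\begin{corollary}
Let $\A$ be as in Theorem~\ref{KP}. If $V$ is endotrivial and $(\dim V)\Gamma=\Gamma$, then $\A\otimes\pend_\FF(V)\cong\A$ equivariantly.
\end{corollary}
\begin{proof}
The algebra $\A'=\A\otimes\pend_\FF(V)$ has the same $\Gamma$ and the tracial Rokhlin property. Take $\Phi=\A'$. The functor $X\mapsto X\Phi$ is the stable autoequivalence $-\otimes V$ followed by the Morita equivalence $-\otimes V^\ast$, and it takes $\A$ to $\A'$.
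\end{proof}

Finally, we show that the actions in Theorem~\ref{KP} are abundant. For $C\le G$, put $\hat H^0(C,\A)=\A^C/\Tr_C(\A)$, where $\Tr_C(a)=\sum_{g\in C}g(a)$. The algebra $\hat H^0(G,\A)$ is the endomorphism algebra of $\A$ in $\smod(\A\ast G)$.

\begin{Thm}\label{realization}
For every finite-dimensional algebra $\Lambda$, there is an action of $G$ on $\A=\M_{p^\infty}$ with the tracial Rokhlin property such that
\[
\hat H^0(G,\A)\cong\Lambda\otimes\M_{p^\infty}.
\]
If $\Lambda$ is not semisimple, then some element of $\A$ lies in no invariant finite-dimensional semisimple subalgebra.
\end{Thm}
\begin{proof}
Put $q=|G|$. We construct embeddings $\B_0\to\B_1\to\cdots$ of finite-dimensional $H$-algebras, each with the following property:
\begin{itemize}
\item[$(\ast)$] every finite-dimensional plain left module is a direct summand of plain modules whose dimensions are arbitrarily large powers of $p$.
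\end{itemize}
Let $\B_0=\Lambda\times H$, where $G$ acts trivially on $\Lambda$ and by translations on $H$. It has a one-dimensional module, so $(\ast)$ holds. Suppose $\B=\B_n$ has been constructed, and let $(\rad\B)^\ell=0$.

\emph{Step 1.} By a theorem of Auslander \cite{Aus}, the endomorphism algebra
\[
\R=\pend_\B\Bigl(\bigoplus_{i=1}^\ell\B/(\rad\B)^i\Bigr)
\]
of the indicated right module has finite global dimension. It is an $H$-algebra, and the projection $e$ onto the last summand is invariant, with $e\R e=\B$. Resolve the $(\R,\R)$-bimodule $\R$ by finite-dimensional projective bimodules $T_i$, with syzygies $W_0=\R,W_1,\dots$. All of these are plain projective as right modules.

We claim that left multiplication $\B\to\pend_\R(eW_i)$ is a stable isomorphism of $\FF G$-modules. For $i=0$ it is bijective. Let $\Ca\subseteq\pend_\R(eT_i)$ be the stabilizer of $eW_{i+1}$. It maps onto $\pend_\R(eW_i)$ and onto $\pend_\R(eW_{i+1})$, compatibly with the maps from $\B$. The kernels are $\hom_\R(eT_i,eW_{i+1})$ and $\hom_\R(eW_i,eT_i)$. They are projective $\FF G$-modules, because $eT_i$ is coinduced. The claim follows by induction.

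Since $\FF$ is algebraically closed, $\R$ has finite projective dimension as a plain bimodule. So $W_i$ is plain projective for some $i$, and we put $Y=eW_i$.

\emph{Step 2.} Let $P$ be the direct sum of the indecomposable plain projective right $\R$-modules, one from each isomorphism class. Then ${}^gP\cong P$ for all $g$. As a plain bimodule, $Y$ is a summand of a power of $e\R\otimes\R$. So there are a plain $\B$-module $M$ and a plain bimodule $Z$ with $Y\oplus Z\cong M\otimes P$. By $(\ast)$, we may take $M$ faithful and of arbitrarily large $p$-power dimension. Define
\[
X=Y^{\oplus q}\oplus\bigoplus_g{}^gZ,\qquad\B_{n+1}=\pend_\R(X).
\]
Left multiplication is an equivariant embedding $\B\to\B_{n+1}$.

Since ${}^gY\cong Y$, there is a plain isomorphism $X\cong M'\otimes P$, where $M'=\bigoplus_g{}^gM$. Its dimension $m=\dim M'$ is a power of $p$. Thus $\B_{n+1}\cong\M_m(\FF)\otimes\pend_\R(P)$ as a plain algebra, and $\B$ lands in the factor $\M_m(\FF)$. The algebra $\pend_\R(P)$ is basic, so all simple $\B_{n+1}$-modules have dimension $m$. Hence $\B_{n+1}$ satisfies $(\ast)$.

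The projections $e_g$ onto the summands ${}^gZ$ commute with $\B$ and are permuted by $G$. The plain right module $Y^{\oplus q}$ is a summand of $P^{\oplus t}$ for some $t\ge1$ that does not depend on $M$. We choose $M$ so that $m>(n+1)t$. Then $1-\sum e_g$ is equivalent to a subidempotent of an idempotent of rank $t$ in $\M_m(\FF)$.

\emph{Step 3.} The algebra $\A=\varinjlim\B_n$ is a limit of matrix algebras whose orders are unbounded powers of $p$, so $\A\cong\M_{p^\infty}$. The idempotents $e_g$ give the tracial Rokhlin property, since $t/m<1/(n+1)$.

As an $\FF G$-module, $\B_{n+1}$ is the direct sum of its corner $\M_q(\pend_\R Y)$ and three Peirce components that are projective. By Step 1 and induction, each $\B_n$ is therefore a direct sum of trivial and free $\FF G$-modules. Also, for $1\ne C\le G$ we have $\hat H^0(C,\B_{n+1})\cong\M_q(\hat H^0(C,\B_n))$, and the connecting map is the diagonal embedding. Since $\hat H^0(C,\B_0)=\Lambda$, we get $\hat H^0(C,\A)\cong\Lambda\otimes\M_{p^\infty}$.

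For the last assertion, let $C=\langle g\rangle$ have order $p$. The module structure of the $\B_n$ gives $\A^C\cap(g-1)\A=\Tr_C(\A)$. Let $\Sa\subseteq\A$ be an invariant finite-dimensional semisimple subalgebra. The sum of the matrix traces defines a nondegenerate invariant bilinear form on $\Sa$, for which $(\Sa^C)^\perp=(g-1)\Sa$. Nilpotent elements have trace zero, so $\rad(\Sa^C)\subseteq(g-1)\Sa$. Hence the image of $\Sa^C$ in $\hat H^0(C,\A)$ is semisimple, and it meets the nilpotent ideal $\rad\Lambda\otimes\M_{p^\infty}$ trivially. An element of $\A^C$ whose class is a nonzero element of this ideal therefore lies in no such $\Sa$.
\end{proof}

\begin{example}\label{notK}
The stable equivalence cannot be omitted from Theorem~\ref{main}, even for automorphisms of order $p$ of $\M_{p^\infty}$. Let $|G|=p$, and let a superscript $\sigma$ denote base change along the Frobenius automorphism of $\FF$. Every finite-dimensional $H$-simple algebra is equivariantly Morita equivalent to $\FF$ or to $H$. These two algebras are defined over the prime field. So are all finite-dimensional bimodules between them, which are sums of Jordan blocks or equivariant vector bundles on free $G$-sets. Hence $K(\A^\sigma)\cong K(\A)$ for every $\A$.

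Now take $\A$ from Theorem~\ref{realization}, with
\[
\Lambda=\Lambda_c=\FF[x,y]/\bigl(xy(x-y)(x-cy),\,(x,y)^5\bigr),\qquad c\ne0,1.
\]
The centres of $\hat H^0(G,\A)$ and $\hat H^0(G,\A^\sigma)$ are $\Lambda_c$ and $\Lambda_{c^p}$. The algebra $\Lambda_c$ determines the binary quartic up to a scalar and a linear substitution, so it determines $c$ up to the six values of the cross-ratio. For all but finitely many $c$, the element $c^p$ is not among these values. Then $\A$ and $\A^\sigma$ are non-conjugate actions on $\M_{p^\infty}$ with isomorphic ordered $K$-theory.
\end{example}

\end{document}
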